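\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cm}{\mathcal M}
\newcommand{\ct}{\mathcal T}
\newcommand{\IC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rev}{\operatorname{rev}}
\begin{document}

\begin{center}
{\Large\bf The Invariance of Stable Homology\\[2mm] for Regular Limit Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
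The integral stable homology groups of an arbitrary regular limit of digraph algebras are shown to be independent of the regular canonical masa. They are therefore invariants for star-extendible isomorphism. In the course of the proof it is shown that two such operator algebras are star-extendibly isomorphic exactly when their algebraic limits are. The masa itself need not be unique: a limit algebra is constructed with two regular canonical masas which are not conjugate by any bounded automorphism. This answers a question of Power.
\end{abstract}

The homology of a digraph algebra can be read from its digraph, and it is free of choices because any two masas are inner conjugate. For limit algebras the position is less clear. Power \cite{P2} attached stable homology groups $H_n(\ca;\cc)$ to an operator algebra $\ca$ with a masa $\cc$. For a regular limit of digraph algebras, with its canonical masa, he identified them as direct limits of simplicial homology groups. This makes them easy to compute, but before they can be used to distinguish algebras one must know that they do not depend on $\cc$. In \cite{P2} this is obtained for the algebras $A(G)\ot B$, with $B$ an AF $C^*$-algebra, from a uniqueness theorem for the masa (Theorem 4.1 there). The general case is raised in Remarks 1.8 and 4.6 of that paper.

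Our main result, Theorem \ref{main}, is that $H_n(\ca;\cc)$ is independent of $\cc$ for {\em every} regular digraph limit algebra and every $n$. Nothing is assumed about the digraphs, the regular embeddings or the generated $C^*$-algebra. Two further results accompany it. Theorem \ref{chains} says that the unions of any two regular chains for $\ca$ are inner conjugate, which extends Bratteli's theorem for AF $C^*$-algebras \cite{Br}. Theorem \ref{example} says that regular canonical masas are not in general unique up to automorphism. So the route to invariance proposed in \cite{P2} is not available.

The idea of the proof is as follows. Put $\cb=C^*(\ca)$ and $\cd=\ca\cap\ca^*$. The bimodule $\cb\ot_\cd\cb$ is intrinsic, and each regular canonical masa provides a flip on its tensor square. The flips of two masas differ by a unitary whose legs commute. This forces the matrix units of one chain to be placed, relative to the other, by means of unitaries which commute up to scalars. There are only finitely many such positions in each dimension, and this allows us to pass from closed limits to algebraic limits. The two chains then determine two integral lattices in a single complex of vector spaces, and we construct an automorphism of the complex carrying one onto the other.

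The flips are introduced in section 1 and the finite-dimensional positions are identified in section 2. Section 3 contains the conjugacy theorem for chains and section 4 the invariance theorem. In section 5 we construct the inequivalent masas, and we obtain the converse of the isomorphism theorem of \cite{P2} for stationary 4-cycle algebras.

Let us indicate what was known. Limit homology groups first appear in Davidson and Power \cite{DaP}. Donsig and Power showed that canonical masas need not be approximately inner conjugate \cite{DP1}, classified rigid 4-cycle systems up to regular isomorphism \cite{DP2}, and proved the invariance of $H_1$ for rigid limits of $2n$-cycle algebras with $n\ge3$ \cite{DP3}. For generic 4-cycle systems Power \cite{P3} proved invariance for algebraic limits, and for closed limits in the odd case; see also \cite{P4}. Certain systems of nest algebras are treated by Hopenwasser and Power \cite{HoP}. The closest general results are those of Haworth and Power \cite{HaP}, who obtain uniqueness of the masa for functorial families of embeddings. Functoriality already fails for the 4-cycle, and uniqueness up to automorphism is recorded in \cite{HaP} as open for both algebraic and closed limits. We know of no later solution.

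Several ideas are borrowed. That two symmetric braidings differ by a bicharacter of an abelian group is the mechanism in Etingof and Gelaki's work on isocategorical groups \cite{EG}. The complex of section 4 is a form of the identification of Hochschild and simplicial theories by Gerstenhaber and Schack \cite{GS}. The example uses the magic square of Mermin and Peres \cite{Me,Pe}. Its digraphs are variants of the quantum isomorphic graphs of Atserias et al.\ \cite{At}, and the splitting of the composite embedding into ordinary symmetries is an instance of the theory of Musto, Reutter and Verdon \cite{MRV}. A related nonuniqueness for subfactors was found by Kodiyalam and Sunder \cite{KS}.

We use the following terminology. A {\em regular chain} for $\ca$ is a sequence of digraph subalgebras $A_1\subseteq A_2\subseteq\cdots$ with dense union, together with matrix unit systems for the algebras $B_k=C^*(A_k)$. It is required that $A_k$ be spanned by matrix units, including the diagonal ones, and that each matrix unit of $B_k$ be a sum of matrix units of $B_{k+1}$. An algebra with such a chain is a {\em regular digraph limit algebra}, and the closed span $\cc$ of the diagonal matrix units is a {\em regular canonical masa}. We put $D_k=A_k\cap A_k^*$ and write $A_\infty,B_\infty,D_\infty$ for the unclosed unions. Primes indicate the objects belonging to a second regular chain for the same algebra.

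Two results on limit algebras are quoted. The first is \cite[Theorem 2.5]{P2}: if $\Delta(G_k)$ is the complex of complete subgraphs of the undirected graph of $A_k$, then
\[
H_n(\ca;\cc)\cong\varinjlim H_n(\Delta(G_k)),
\]
where each connecting map is the sum of the maps induced by the multiplicity one summands of the inclusion. The second is \cite[Theorem 4.7]{P1}: a closed $\cc$-bimodule in $\cb$ is the closed span of the matrix units it contains. A matrix unit of $B_k$ at distance less than one from $A_l$, $l\ge k$, lies in $A_l$. Hence $\ca\cap B_k\subseteq A_l$ for large $l$, and $D_\infty$ is dense in $\cd$.

Adjoining a unit adds an isolated vertex to each $G_k$. This does not affect $H_n$ for $n\ge1$, while $H_0$ is always $K_0(\cb)$. We therefore assume in the proofs that all inclusions are unital, and we put $A_0=A_0'=\IC1$.

\section{Formulation of the Two Flips}

We begin with the coordinates provided by one chain. Let $Y_k$ index the minimal central projections $p_y$ of $D_k$, with the partial order $y\le z$ if $p_yA_kp_z\ne0$. The connected components $Z$ of $Y_k$ correspond to the simple summands $M_Z$ of $B_k$. For each $y$ fix a diagonal matrix unit under $p_y$ and denote it by $e_{yy}$.

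A {\em path} means a path in the Bratteli diagram of $\{B_k\}$. Thus a path $f$ from $Z$ to stage $l$ is one of the multiplicity one summands of $M_Z\to B_l$ determined by the matrix units. It has a diagonal support projection $P_f\in B_l$, and it induces an order preserving map $f:Z\to Y_l$. The infinite paths from $Z$ form a compact space $\Omega_Z$.

The matrix units act as partial homeomorphisms of the Gelfand space $M(\cc)$, and this represents $\cb$ faithfully on $\ell^2(M(\cc))$. The restriction $\pi$ to the closed span $H$ of an orbit is irreducible. We call it an {\em orbit representation}, and we often omit the symbol $\pi$. The matrix units of $\cd$ divide the orbit into smaller orbits, indexed by a countable set $Y_\pi$, with projections $q_y$. Since $\pi(\cc)''$ consists of all diagonal operators, the algebra $N_\pi=\pi(\cd)''$ is the range of the expectation
\[
E_\pi(T)=\sum_{y\in Y_\pi}q_yTq_y .
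\]

For $t\in\Omega_Z$ let $P_t$ be the infimum of the projections $P_f$ over the initial segments $f$ of $t$. It lies in one of the algebras $N_\pi$, and $P_tB(H)P_t$ is identified with $M_Z$. The projections $P_t$ for all the paths from stage $k$ have sum 1. Define $t:Z\to Y_\pi$ by $p_yP_t\le q_{t(y)}$. Then $t(y)=t(z)$ if and only if $f(y)=f(z)$ for some initial segment $f$.

We regard tuples as basis vectors and let $f$ and $t$ act linearly. The last observation and compactness give the following principle, which also holds for vectors with matrix coefficients.

\medskip
\noindent(P)\quad {\em A vector of $\IC[Z^n]$ which is annihilated by $t$ is annihilated by an initial segment of $t$. If it is annihilated by every $t$ then it is annihilated by every path to a sufficiently late stage.}
\medskip

\noindent In particular, an element of $B_\infty$ which lies in every $N_\pi$ belongs to $D_\infty$.

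The map $E=\bigoplus_\pi E_\pi$ need not preserve $\cb$. Let $\cb^\flat$ be the $C^*$-algebra on $\ell^2(M(\cc))$ generated by $\cb$ and the bounded Borel functions. It is the closed union of the algebras $\bigoplus_Z M_Z\ot{\rm Bor}(\Omega_Z)$, so every representation $\rho$ of $\cb$ extends to $\cb^\flat$ by the Borel functional calculus. If $e$ is a matrix unit and $g$ is a bounded Borel function then $E(ge)=g1_Ue$, where the open set $U$ is the union of the ranges of the matrix units of $\cd$ subordinate to $e$. Consequently
\begin{equation}\label{borel}
E(\cb^\flat)\subseteq\cb^\flat,\qquad \rho(E(\cb^\flat))\subseteq\rho(\cd)''.
\end{equation}

\begin{lemma}\label{expect}
If $\pi$ is an orbit representation for either chain then $\pi\circ E=E_\pi\circ\pi$ on $\cb^\flat$.
\end{lemma}

\begin{proof}
Only the second chain needs attention. Let $x$ be a basis vector of its orbit. The states $b\mapsto\langle\pi(E(b))x,x\rangle$ and $b\mapsto\langle\pi(b)x,x\rangle$ of $\cb$ restrict to the same character of $\cc'$. They are therefore equal, because $p_kB_k'p_k=\IC p_k$ for the diagonal matrix units $p_k$ at $x$. If $x_1$ lies in the same $\cd$-orbit then $x_1=\pi(v)x$ for some $v\in\cd$, and $v^*E(b)=E(v^*b)$. Hence $\pi(E(b))$ and $\pi(b)$ have the same diagonal blocks. By (\ref{borel}) the first of these operators is block diagonal. This proves the identity on $\cb$. It extends to $\cb^\flat$ since $\pi$ maps the Borel functions into $N_\pi$.
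\end{proof}

For an orbit representation of either chain, and $b_0,\dots,b_n\in\cb$, define an operator from $H$ to $H\ot\ell^2(Y_\pi)^{\ot n}$ by
\[
\pi_n(b_0\ot\dots\ot b_n)=\sum b_0q_{y_1}b_1\cdots q_{y_n}b_n\ot(y_1,\dots,y_n).
\]
Its norm is at most $\prod\|b_i\|$. By Lemma \ref{expect},
\begin{equation}\label{inner}
\pi_n(\omega)^*\pi_n(\nu)=\pi(\langle\omega,\nu\rangle),
\end{equation}
where the $\cb^\flat$-valued form is given by
\[
\langle a_0\ot\dots\ot a_n,\,b_0\ot\dots\ot b_n\rangle
=a_n^*E(\cdots E(a_1^*E(a_0^*b_0)b_1)\cdots)b_n .
\]
The orbit representations of the first chain are jointly faithful on $\cb^\flat$. So $\sup_\pi\|\pi_n(\omega)\|$, taken over the first chain, dominates the supremum over the second. By symmetry {\em the two suprema are equal}.

Let $\ct_n$ be the separated completion of the algebraic tensor power $\cb^{\ot(n+1)}$ for this seminorm. Joining two tensors by multiplying their adjacent end factors gives contractive products $\ct_n\times\ct_m\to\ct_{n+m}$.

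For $y\in Z\subseteq Y_k$ put $\delta_y=\sum_je_{jy}\ot e_{yj}$. This commutes with $B_k$. The $(n+1)$-fold tensor product of $B_k$ over $D_k$ is $\bigoplus_ZM_Z\ot\IC[Z^n]$, where $b\ot(y_1,\dots,y_n)$ corresponds to $b\delta_{y_1}\cdots\delta_{y_n}$ and
\begin{equation}\label{expand}
b_0\ot\dots\ot b_n=\sum b_0p_{y_1}b_1\cdots p_{y_n}b_n\,\delta_{y_1}\cdots\delta_{y_n}.
\end{equation}
Summing over paths to stage $l$, and over infinite paths in the orbit, we have
\begin{equation}\label{delta}
\delta_y=\sum_fP_f\,\delta_{f(y)},\qquad \pi_1(\delta_y)=\sum_tP_t\ot t(y).
\end{equation}
Let $\ct_n^0=B_\infty\ot_{D_\infty}\dots\ot_{D_\infty}B_\infty$ be the direct limit of these spaces. For $\omega\in\ct_n^0$ it follows from (\ref{delta}) and (P) that
\begin{equation}\label{germ}
\pi_n(\omega)P_t=0\quad\Longrightarrow\quad\omega P_f=0\ \text{ for some initial segment $f$ of $t$}.
\end{equation}
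By compactness $\ct_n^0$ embeds in $\ct_n$, and it is dense.

Permuting the factors $\delta_{y_i}$ defines an action of the symmetric group on $\ct^0_n$. In an orbit representation of the first chain this action permutes the factors $\ell^2(Y_\pi)$. It therefore extends to an action on $\ct_n$ by isometric $\cb$-bimodule maps which preserve the form. Write $\sigma$ for the flip on $\ct_2$. An adjacent transposition acts on a product $\omega_1\omega\omega_2$, with $\omega\in\ct_2$ in the relevant position, by applying $\sigma$ to $\omega$. The second chain gives a second action on the same spaces, with flip $\sigma'$.

\begin{proposition}\label{R}
Let $\pi$ be an orbit representation for the first chain. There are a masa $\cm$ of $B(\ell^2(Y_\pi))$ and a unitary $R_\pi\in\cm\bar\ot\cm$ such that
\[
\pi_2(\sigma\sigma'\omega)=(1\ot R_\pi)\pi_2(\omega),\qquad\omega\in\ct_2 .
\]
\end{proposition}

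\begin{proof}
By (\ref{delta}) the ranges of the operators $\pi_n(\omega)$ have dense span. By (\ref{inner}), with the chains interchanged, $\sigma'$ induces a self-adjoint unitary on $H\ot\ell^2(Y_\pi)^{\ot2}$. This unitary commutes with $\pi(\cb)\ot1$. So it has the form $1\ot\Sigma R$, where $\Sigma$ is the ordinary flip, and $R=R_\pi$ satisfies the displayed formula. In leg notation, the equation $(\Sigma R)^2=1$ says that $R_{21}=R^*$.

Let $\sigma_1,\sigma_2$ and $\sigma'_1,\sigma'_2$ be the adjacent transpositions on $\ct_3$. In an orbit representation of the {\em second} chain, $\sigma'_1,\sigma'_2$ act as $\Sigma_{12},\Sigma_{23}$, while $\sigma_1,\sigma_2$ act as $U_{12},U_{23}$ for some unitary $U$. Every operator $U$ satisfies $\Sigma_{12}\Sigma_{23}U_{12}=U_{23}\Sigma_{12}\Sigma_{23}$. These representations determine the norm of $\ct_3$, and so
\[
\sigma'_1\sigma'_2\sigma_1=\sigma_2\sigma'_1\sigma'_2 .
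\]
Now read this identity in $\pi$, where $\sigma_1'\sigma_2'$ acts as $\Sigma_{12}\Sigma_{23}R_{13}R_{23}$. Using the braid relation for $\Sigma$ we find that $\Sigma_{12}$ commutes with $R_{13}R_{23}$. In other words the unitaries $R_{13}$ and $R_{23}$ commute. Hence the second leg slices of $R$ and $R^*$ all commute, and they lie in a masa $\cm$. Since $R_{21}=R^*$, so do the first leg slices. Thus $R$ commutes with the masa $\cm\bar\ot\cm$ and belongs to it.
\end{proof}

\section{Identification of Finite-dimensional Systems}

A {\em system} $Q$ with labels in a set $Y$ is a finite family of resolutions of the identity $(Q_{iy})_{y\in Y}$ on a common Hilbert space. We write
\[
Q_i=\sum_yQ_{iy}\ot y,\qquad S_i=\{y:Q_{iy}\ne0\}.
\]
A map $f$ on labels gives the system $fQ$ with $(fQ)_i=\sum_yQ_{iy}\ot f(y)$.

The basic example comes from a component $Z'$ of $Y_k'$ and an orbit representation $\pi$ of the first chain. For $i\in Z'$ put $Q_i=\pi_1(\delta'_i)$, so that $Q_{iy}=\sum_je'_{ji}q_ye'_{ij}$. Since $e'_{ii}$ commutes with $q_y$, this is a system on the range of the unit of $M_{Z'}$, and it commutes with $M_{Z'}$. The identity $\sigma'(\delta_i'\delta_j')=\delta_j'\delta_i'$ gives, for all $i$ and $j$,
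\begin{equation}\label{exchange}
(1\ot R_\pi)\sum_{y,z}Q_{iy}Q_{jz}\ot(y,z)=\sum_{y,z}Q_{jz}Q_{iy}\ot(y,z).
\end{equation}
This relation passes to reducing subspaces.

\begin{definition}
An irreducible system on $\IC^d$ is a {\em Weyl system} if there is an abelian subgroup $L\subseteq PU(d)$ of order $d^2$, with pairwise trace-orthogonal unitary representatives $W_a$, such that for each $i$
\[
{\rm span}\{Q_{iy}:y\in S_i\}={\rm span}\{W_a:a\in K_i\}
\]
for some subgroup $K_i$ of $L$.
\end{definition}

We write $L$ additively, take $\det W_a=1$, and define $\beta$ by $W_bW_a=\beta(a,b)W_aW_b$. Note that $\beta^d=1$. For a Weyl system,
\begin{equation}\label{fourier}
Q_i=\sum_{a\in K_i}W_a\ot\xi_{ia},\qquad \xi_{ia}=\frac1d\sum_y\Tr(W_a^*Q_{iy})\,y ,
\end{equation}
and the vectors $\xi_{ia}$ form a basis of $\IC[S_i]$. The $W_a$ lie in a finite group of order $d^3$. There are finitely many such groups, each with finitely many irreducible representations. So, for a given dimension and given finite sets of indices and labels, {\em there are only finitely many Weyl systems up to unitary equivalence}.

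\begin{proposition}\label{weyl}
An irreducible finite-dimensional system satisfying {\rm(\ref{exchange})} is a Weyl system, with
\[
R_\pi(\xi_{ia}\ot\xi_{jb})=\beta(a,b)\,\xi_{ia}\ot\xi_{jb}\qquad(a\in K_i,\ b\in K_j).
\]
\end{proposition}

\begin{proof}
Identify $\ell^2(Y_\pi)$ with $L^2(\mu)$ in such a way that $\cm=L^\infty(\mu)$. Then $R_\pi$ is a unimodular function $r$, and $Q_i$ is a function with values in the abelian algebra ${\rm span}_y\,Q_{iy}$. Its essential range spans that algebra. Relation (\ref{exchange}) becomes
\begin{equation}\label{ae}
Q_j(\lambda')Q_i(\lambda)=r(\lambda,\lambda')Q_i(\lambda)Q_j(\lambda')\qquad\text{almost everywhere}.
\end{equation}
Commutation up to a unimodular scalar is a closed condition, so it holds for any two elements $v,w$ of the essential ranges. Since $v$ is normal, $wv=\zeta vw$ implies $wv^*=\bar\zeta v^*w$. Thus $v^*v$ commutes with every $w$, and by irreducibility $v$ is a multiple of a unitary.

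The nonzero elements of the essential ranges therefore generate an abelian subgroup $L$ of $PU(d)$, whose representatives span $M_d$. If $a\ne0$ then $\beta(a,b)\ne1$ for some $b$, and so $\Tr W_a=0$. Hence the $W_a$ are orthogonal and $|L|=d^2$. Let $K_i$ consist of those $a$ for which $W_a\in{\rm span}_y\,Q_{iy}$. This makes $Q$ a Weyl system. Finally, $Q_i(\lambda)$ is almost everywhere a multiple of a single $W_a$. By (\ref{ae}), $r(\lambda,\lambda')=\beta(a,b)$ at almost every point where $\xi_{ia}(\lambda)\xi_{jb}(\lambda')\neq0$.
\end{proof}

\section{Conjugacy of Regular Chains}

Fix $k$, put $F=B'_k$, and let $\iota:F\to\cb$ be the inclusion. We shall move $F$ into some $B_l$ by a unitary of $\cd$.

Let $\pi$ be an orbit representation. Let $\phi,\psi:F\to B(H)$ be unital star homomorphisms which map $D_k'$ into $N_\pi$, and put $Q^\phi_{iy}=\sum_j\phi(e'_{ji})q_y\phi(e'_{ij})$. Averaging over the unitary group of $F$ gives a projection
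\[
\Phi_0(T)=\int\phi(w)T\psi(w)^*\,dw
\]
onto the space of intertwiners, that is, operators with $\phi(a)T=T\psi(a)$ for all $a$. For $i\in Y_k'$ let $1_i$ be the unit of the summand of $F$ containing $e'_{ii}$. For an intertwiner $T$ put
\begin{equation}\label{Phi}
\begin{split}
\Phi_i(T)&=\phi(1-1_i)T+\sum_j\phi(e'_{ji})E_\pi(T)\psi(e'_{ij})\\
&=\phi(1-1_i)T+\sum_yQ^\phi_{iy}TQ^\psi_{iy}.
\end{split}
\end{equation}
Each $\Phi_i$ is a contractive idempotent on the intertwiners, and it fixes $T$ exactly when $\phi(e'_{ii})T\in N_\pi$. The common fixed points are thus the intertwiners in $N_\pi$.

Say that $(\phi,\psi)$ is {\em compatible} if the maps $\Phi_i$, $i\in Y'_k$, commute. In that case $\Pi=(\prod_i\Phi_i)\Phi_0$ maps onto the intertwiners in $N_\pi$. Moreover, with $\kappa=2|Y'_k|+1$,
\begin{equation}\label{estimate}
\|\Pi(T)-T\|\le\kappa\sup_{\|a\|\le1}\|\phi(a)T-T\psi(a)\|,\qquad T\in N_\pi .
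\end{equation}
Indeed, if the supremum is $\epsilon$ then $\Phi_0(T)$ is within $\epsilon$ of $T$. So it is moved at most $2\epsilon$ by $E_\pi$, and hence at most $2\epsilon$ by each $\Phi_i$.

\begin{lemma}\label{model}
For each $\eta>0$ there are an integer $l$ and a unital star homomorphism $\psi:F\to B_l$ such that $\psi(D_k')\subseteq\cd$, $\|\psi-\iota\|<\eta$, and $(\iota,\psi)$ is compatible in every orbit representation of the first chain.
\end{lemma}

\begin{proof}
We show first that $(\iota,\iota)$ is compatible. The first formula in (\ref{Phi}), with $E'$ in place of $E_\pi$, defines maps on the commutant of $F$ in $\cb'^\flat$. They commute, because in the orbit representations of the second chain the projections $Q^\iota_{iy}$ are diagonal. Let $\pi$ be an orbit representation of the first chain. By Lemma \ref{expect}, with the chains interchanged, the $\Phi_i$ commute on $\Phi_0(\pi(\cb))$. These maps are normal and $\pi$ is irreducible, so they commute on all intertwiners.

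Let $\epsilon$ be small, and choose $m$ so that the unit ball of $F$ lies within $\epsilon$ of $B_m$. Constants in $O(\epsilon)$ will depend only on $\kappa$. Let $t\in\Omega_Z$, where $Z$ is a component of $Y_m$. Since $P_t$ commutes with $B_m$, (\ref{estimate}) shows that the self-adjoint operator $\Pi(P_t)$ is within $2\kappa\epsilon$ of $P_t$. Its spectral projection $\tilde P_t$ for $(\frac12,\infty)$ lies in $N_\pi$ and commutes with $F$. The polar decomposition of $\tilde P_tP_t$ gives a partial isometry $w_t\in N_\pi$ from $P_t$ to $\tilde P_t$, with $\|w_t-P_t\|=O(\epsilon)$. Then
\[
\psi_t(a)=w_t^*aw_t
\]
defines a unital star homomorphism $F\to M_Z$. It maps $D_k'$ into the block diagonal subalgebra $N_t=P_tN_\pi P_t$ of $M_Z$.

Let $[\psi_t]$ be the class of $\psi_t$ under conjugation by unitaries of $N_t$. We claim that only finitely many pairs $(N_t,[\psi_t])$ occur. There are finitely many possibilities for $N_t$. Its block projections are recovered from $\psi_t$ and its systems by the formula $q_yP_t=\sum_i\psi_t(p'_i)Q_{iy}^{\psi_t}$. Hence $[\psi_t]$ is determined by the unitary equivalence classes of these systems, acting on the multiplicity spaces of $\psi_t$ and labelled by the blocks of $N_t$. By means of $w_t$ they are summands of the basic systems of section 2. By Proposition \ref{weyl} they are direct sums of Weyl systems, of bounded total dimension, and the claim follows.

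Next we show that, for $s$ near $t$ in $\Omega_Z$, the map $\psi_t$ belongs to $[\psi_s]$. For each of the finitely many pairs $(N_s,[\psi_s])$ consider
\[
\min\Big\{\sup_{\|a\|\le1}\|\chi(a)G-G\psi_t(a)\|\ :\ \chi\in[\psi_s],\ G\in N_s,\ \|G-1\|\le\tfrac12\Big\}.
\]
The minimum exists by compactness. If it is zero then $\psi_t\in[\psi_s]$, as one sees by taking the unitary part of $G$. Choose $0<\gamma<\epsilon$ with $3\gamma$ less than each of the nonzero minima. Since $P_t$ has finite rank there is $v\in\cd$ with $\|vP_t-w_t\|<\gamma$. For every $b\in\cb$ the function $s\mapsto\|bP_s\|$ is continuous, because it is locally constant when $b\in B_\infty$. Regard $\psi_t(a)$ as an element of $B_m$. Then, for $s$ near $t$ and $\|a\|\le1$,
\[
\|(av-v\psi_t(a))P_s\|\le3\gamma,\qquad\|(v-1)P_s\|=O(\epsilon).
\]
The choice $\chi=\psi_s$, $G=w_s^*vP_s$ shows that the minimum for $s$ is at most $3\gamma$. It is therefore zero.

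We can now partition the spaces $\Omega_Z$ into finitely many clopen sets $U_j$, and choose paths $t_j$, so that $\psi_{t_j}\in[\psi_s]$ for all $s\in U_j$. Put $\psi=\sum_j1_{U_j}\psi_{t_j}$, where $1_{U}=\sum_{s\in U}P_s$. This maps $F$ into some $B_l$. It maps $D_k'$ into every $N_\pi$, and so into $\cd$. If $\|a\|\le1$ and $b\in B_m$ is within $\epsilon$ of $a$, then each $\psi_t(a)$ is within $O(\epsilon)$ of the corresponding component of $b$. Thus $\|\psi-\iota\|=O(\epsilon)$.

Finally, multiplying $w_s$ by a unitary of $N_s$ gives $\tilde w_s\in N_\pi$ with initial projection $P_s$ and $a\tilde w_s=\tilde w_s\psi(a)$. The map $T\mapsto T\tilde w_s^*$ takes intertwiners for $(\iota,\psi)$ to intertwiners for $(\iota,\iota)$, and it respects the maps $\Phi_i$. Hence $(\Phi_i\Phi_jT-\Phi_j\Phi_iT)P_s=0$ for all $s$, and $(\iota,\psi)$ is compatible.
\end{proof}

\begin{lemma}\label{move}
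There is a unitary $u\in\cd$ with $u^*Fu\subseteq B_l$ for some $l$.
\end{lemma}

\begin{proof}
Let $\kappa\eta\le\frac12$. Suppose that $\psi:F\to\cb$ is a unital star homomorphism with $\psi(D_k')\subseteq\cd$ and $\|\psi-\iota\|\le\eta$, and that $(\iota,\psi)$ is compatible in all orbit representations of the first chain. By (\ref{Phi}), $T=\Pi(1)$ is an element of $\cb^\flat$. It satisfies
\[
E(T)=T,\qquad aT=T\psi(a),\qquad\|T-1\|\le\kappa\eta .
\]
Apply (\ref{borel}) to the universal representation of $\cb$. By Kaplansky's theorem there is a net $T_\lambda$ in $\cd$, with $\|T_\lambda-1\|\le\kappa\eta$, such that $aT_\lambda-T_\lambda\psi(a)\to0$ weakly in $\cb$ for each $a$. Since $F$ is finite-dimensional we may pass to convex combinations and obtain convergence in norm. Taking unitary parts, we find a unitary $u_1\in\cd$ with
\[
\|u_1-1\|\le2\kappa\eta,\qquad\|{\rm Ad}\,u_1\circ\psi-\iota\|\le\eta/2 .
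\]
Compatibility is unaffected when $\psi$ is conjugated by a unitary of $\cd$, so the step can be repeated. The products $u_j\cdots u_1$ converge to a unitary $u$ with ${\rm Ad}\,u\circ\psi=\iota$. It remains to start with the map of Lemma \ref{model}.
\end{proof}

\begin{theorem}\label{chains}
Let $\{A_k\}$ and $\{A_k'\}$ be regular chains for $\ca$, and let $\epsilon>0$. Then there is a unitary $u$ in (the unitisation of) $\ca\cap\ca^*$ with $\|u-1\|<\epsilon$ and $u^*A'_\infty u=A_\infty$. In particular, two regular digraph limit algebras are star-extendibly isomorphic if and only if their algebraic limits are.
\end{theorem}

\begin{proof}
Suppose that $A_j\subseteq A_k'$. We claim that the unitary of Lemma \ref{move} can be chosen to commute with $B_j$ and to be arbitrarily close to 1.

Take any such $u$. Let $\phi:B_j\to B_l$ be the inclusion and put $\psi(a)=u^*au$. For large $l$ both maps take $B_j$ into $B_l$ and $D_j$ into $D_l$. So we may repeat the construction (\ref{Phi}) inside $B_l$, with $B_j$ in place of $F$ and the projections $p_y$, $y\in Y_l$, in place of the $q_y$. The projections $Q^\phi_{iy}$ commute with one another by (\ref{delta}). In each orbit representation the projections $Q^\psi_{iy}=u^*Q^\phi_{iy}u$ also commute with one another. Applying (P) to $\sum[Q^\psi_{iy},Q^\psi_{i'z}]\ot(y,z)$, we see that the same is true in $B_l$ for all large $l$. Thus $(\phi,\psi)$ is compatible in $B_l$.

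Now apply $\Pi$ to an element of $D_l$ close to $u$. The constant in (\ref{estimate}) does not depend on $l$, so we obtain an intertwiner in $D_l$ as close to $u$ as we wish. Let $v$ be its unitary part. Then $uv^*$ has the properties claimed.

Note that $u^*B_k'u\subseteq B_l$ implies $u^*A_k'u\subseteq A_{l'}$ for large $l'$. Starting from $A_0\subseteq A_1'$, apply the claim alternately to the two chains, at each step replacing the second chain by a unitary conjugate. This produces inclusions
\[
A_0\subseteq A'_{k_1}\subseteq A_{l_1}\subseteq A'_{k_2}\subseteq A_{l_2}\subseteq\cdots
\]
with increasing indices, and no step disturbs the inclusions already obtained. Choose the unitaries so that their distances from 1 have sum less than $\epsilon$. Their product converges to the required unitary.
\end{proof}

\section{Invariance of Stable Homology}

\begin{theorem}\label{main}
Let $\ca$ be a regular digraph limit algebra, and let $\cc$ and $\cc'$ be regular canonical masas of $\ca$. Then
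\[
H_n(\ca;\cc)\cong H_n(\ca;\cc')\qquad\text{for all }n\ge0 .
\]
Thus the groups $H_n(\ca)=\varinjlim H_n(\Delta(G_k))$ may be computed from any regular chain, and they are invariants for star-extendible isomorphism.
\end{theorem}

The proof occupies this section. By Theorem \ref{chains} we may assume that $A_\infty=A'_\infty$. The spaces $\ct_n^0$ are then the same for both chains, and both permutation actions preserve them. Put
\[
V_n=\ct^0_{n+1}\big/\,{\rm span}\{b\omega-\omega b:\ b\in B_\infty,\ \omega\in\ct^0_{n+1}\}.
\]
Taking unnormalised traces of the coefficients in $M_Z$ identifies $V_n$ with $\varinjlim\bigoplus_Z\IC[Z^{n+1}]$. By (\ref{delta}) the connecting maps are the sums $\sum_ff$ over paths. Let $\Lambda_n$ be the subgroup $\varinjlim\bigoplus_Z\ZZ[Z^{n+1}]$, so that $V_n=\Lambda_n\ot\IC$. The second chain gives another such lattice $\Lambda_n'$.

Let $V_n^+$ be the span of the tuples with $y_0\le\dots\le y_n$. By (\ref{expand}) it is the image of $1\ot A_\infty^{\ot n}\ot B_\infty$. Deleting an entry of a tuple corresponds to multiplying two adjacent tensor factors. Hence the complex $V^+$, with the simplicial boundary $\partial$, is the same for both chains.

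The weakly increasing tuples compute the homology of the order complex of $Y_k$. The natural map of $\Delta(G_k)$ onto that complex is a homotopy equivalence, and it respects multiplicity one embeddings. Therefore
\begin{equation}\label{lattices}
H_n(\ca;\cc)=H_n(\Lambda\cap V^+),\qquad H_n(\ca;\cc')=H_n(\Lambda'\cap V^+).
\end{equation}

Let $\rev$ and $\rev'$ be the maps of $V_n$ given by the order reversing permutation in the two actions, and put
\[
\Gamma=\rev\circ\rev' .
\]
Let $J$ and $J'$ be the conjugate linear maps fixing $\Lambda_n$ and $\Lambda_n'$ respectively. The involution $b_0\ot\dots\ot b_{n+1}\mapsto b_{n+1}^*\ot\dots\ot b_0^*$ induces on $V_n$ both $\rev\circ J$ and $\rev'\circ J'$. It follows that $\Gamma=JJ'$. In particular {\em $\Gamma$ preserves $V^+$ and commutes with $\partial$}. We shall carry $\Lambda'$ onto $\Lambda$ by a function of $\Gamma$.

Write $\gamma_k$ for the automorphism of a cyclotomic field which raises roots of unity to the power $k$. Call a function $h$ on the roots of unity {\em admissible} if, whenever $c$ has order $m$, the number $h(c)$ is a unit of $\ZZ[1/m,e^{\pi i/m}]$ and
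\begin{equation}\label{h}
\gamma_k(h(c))\,c^{k(k-1)/2}=h(c^{k^2})\qquad\text{for $k$ prime to $2m$}.
\end{equation}
If $h$ is admissible then so is $c\mapsto h(c^{-1})^{-1}$.

\begin{lemma}\label{admissible}
Admissible functions exist.
\end{lemma}

\begin{proof}
For $c$ of odd order let $h(c)$ be its square root of odd order. Among the roots of order $2^j$, $j\ge1$, choose a representative $c$ of each class $\{c^{k^2}:k\text{ odd}\}$, and choose $s$ with $s^2=c$. Put
\[
h(c^{k^2})=s^{k^2}\quad(j\le2),\qquad h(c^{k^2})=s^{k^2}(c^k+c^{-k})\quad(j\ge3).
\]
For $j\le2$ this is well-defined because $k^2\equiv1$ modulo 8. Let $j\ge3$ and $k^2\equiv l^2$ modulo $2^j$. Then $k\equiv\pm l$ or $k\equiv\pm l+2^{j-1}$ modulo $2^j$. In the first case neither factor changes when $k$ is replaced by $l$, and in the second both change sign. Also $c^k+c^{-k}$ divides 2, so it is a unit once 2 is inverted.

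In each case (\ref{h}) follows from the identity $\gamma_k(s)(s^2)^{k(k-1)/2}=s^{k^2}$, which holds for any root of unity $s$. For general $c$, multiply the values of $h$ on the odd part and the 2-part of $c$.
\end{proof}

Let $Q=(Q_0,\dots,Q_n)$ be a finite-dimensional system with labels in a component $Z$ of $Y_k$. It determines the element
\[
\tau(Q)=\sum\Tr(Q_{0y_0}\cdots Q_{ny_n})\,(y_0,\dots,y_n)
\]
of $V_n$. The {\em size} of $Q$ is $\sum_i|S_i|$. Call $Q$ {\em balanced} if $tQ$ satisfies (\ref{exchange}) for every $t\in\Omega_Z$. Summands of balanced systems are balanced, and so are their images under paths.

We identify $\xi\in\IC[Z]$ with $\sum\xi(y)\delta_y\in\ct^0_1$. Call $Q$ {\em standard} if it is a Weyl system and
\begin{equation}\label{standard}
\sigma'(\xi_{ia}\xi_{jb})=\beta(a,b)\,\xi_{jb}\xi_{ia}\qquad(a\in K_i,\ b\in K_j).
\end{equation}
Equivalently, $R_\pi$ multiplies $t\xi_{ia}\ot t\xi_{jb}$ by $\beta(a,b)$ for every $t$. A standard system is balanced. If $Q$ is standard and the path $f$ is injective on each $S_i$, then $fQ$ is standard, with the same unitaries $W_a$.

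\begin{lemma}\label{split}
If $Q$ is balanced then $\tau(Q)$ is a finite sum of elements $\tau(Q^\alpha)$, where each $Q^\alpha$ is standard and has size at most that of $Q$.
\end{lemma}

\begin{proof}
Given $t\in\Omega_Z$, choose an initial segment $f$ which makes the same identifications in $Z$ as $t$ does. Then $fQ$ is a relabelling of $tQ$. By Proposition \ref{weyl} it is a direct sum of Weyl systems, whose eigenvalue relations hold along the remainder of $t$. The difference of the two sides of (\ref{standard}) lies in $\ct_2^0$. So by (\ref{germ}) we can lengthen $f$, along $t$, until the summands are standard.

Finitely many of the resulting cylinder sets cover $\Omega_Z$, and the maximal ones among them form a partition. For this partition $\tau(Q)=\sum_f\tau(fQ)$.
\end{proof}

The coefficients of $\tau(Q)$ have denominators. The next lemma shows that the multiplicities of the chain absorb them.

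Let $Q$ be a standard system on $\IC^d$ and let $S$ be the disjoint union of the sets $S_i$. Each path from $Z$ to stage $m$ induces a map $\theta:S\to Y_m$. Let $\mu_m(\theta)$ be the number of paths inducing $\theta$, and call $\theta$ {\em faithful} if it is injective on each $S_i$.

\begin{lemma}\label{divide}
For each $r$ there is an $m$ such that $d^{\,r}$ divides $\mu_m(\theta)$ for all faithful $\theta$.
\end{lemma}

\begin{proof}
The group $L$ acts on $S$ by $W_b^*Q_{iy}W_b=Q_{i,g_by}$. By irreducibility only $b=0$ acts trivially, so $L$ acts freely on the faithful maps by composition. We first show that, for all large $m$,
\begin{equation}\label{equi}
\mu_m(\theta g_b)=\mu_m(\theta)\qquad\text{for all faithful $\theta$ and all $b\in L$}.
\end{equation}

The subgroups $K_j$ generate $L$, so we may suppose that $b\in K_j$. Put $g=g_b$ and $\xi=\xi_{jb}$. By (\ref{fourier}), $g\xi_{ia}=\beta(a,b)\xi_{ia}$. Also $\beta$ is trivial on $K_j\times K_j$. Thus (\ref{standard}) gives
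\[
\sigma'(\delta_y\xi)=\xi\delta_{gy}\quad(y\in S),\qquad
\sigma'(\delta_x\delta_y)=\delta_y\delta_x\quad(x,y\in S_j).
\]
Choose $l$ so large that $A_k\subseteq A_l'$ and these identities hold at stage $l$ of the second chain. At that stage write
\[
\delta_y=\sum_zQ'_{yz}\delta'_z,\qquad\xi=\sum_zw_z\delta_z',
\]
with coefficients in $B_l'$. The first identity says that $Q'_{yz}w_{z_1}=w_{z_1}Q'_{gy,z}$ for all $z,z_1$. The second says that the projections $Q'_{yz}$ with $y\in S_j$ commute. So the $w_z$ lie in a finite-dimensional abelian $C^*$-algebra, and a generic linear combination $w$ of them divides them all. We conclude that
\[
\delta_yw=w\delta_{gy}\quad(y\in S),\qquad\xi=\omega w\quad\text{for some }\omega\in\ct_1^0 .
\]

These identities hold at stage $m$ of the first chain for all large $m$. There $\delta_y=\sum_\theta P_\theta\delta_{\theta(y)}$, where $P_\theta$ is the sum of the $P_f$ over the paths inducing $\theta$. The first identity gives $wP_\theta=P_{\theta g}wP_\theta$. The second gives $P_\theta\,\theta(\xi)=\omega wP_\theta$. If $\theta$ is faithful then $\theta(\xi)\ne0$, and comparing a nonzero coefficient shows that $w$ is injective on the range of $P_\theta$. Hence ${\rm rank}\,P_\theta\le{\rm rank}\,P_{\theta g}$, that is, $\mu_m(\theta)\le\mu_m(\theta g)$. Since $g$ has finite order, (\ref{equi}) follows.

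Fix such an $m$ and let $m'>m$. Let $\nu(\theta,\theta')$ be the number of paths $f$ from stage $m$ to stage $m'$ with $f\theta=\theta'$. For faithful $\theta'$,
\[
\mu_{m'}(\theta')=\sum_{\theta\ {\rm faithful}}\mu_m(\theta)\,\nu(\theta,\theta').
\]
Apply (\ref{equi}) to the finitely many standard systems $\theta Q$ which occur. For large $m'$ we obtain
\[
\nu(\theta g_b,\theta')=\nu(\theta,\theta'g_b^{-1})=\nu(\theta,\theta').
\]
So the terms of the sum are constant on $L$-orbits, and each orbit has $d^2$ elements. Thus if $d^{\,r}$ divides all the faithful multiplicities at stage $m$, then $d^{\,r+2}$ divides those at stage $m'$. The lemma follows by iteration.
\end{proof}

\begin{proposition}\label{integral}
Let $Q$ be balanced. Then $\tau(Q)$ is a finite sum of eigenvectors of $\Gamma$ whose eigenvalues are roots of unity, and $h(\Gamma)\tau(Q)\in\Lambda_n$ for every admissible $h$.
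\end{proposition}

\begin{proof}
We use induction on the size. By Lemma \ref{split} we may assume that $Q$ is standard, acting on $\IC^d$. By (\ref{fourier}), $\tau(Q)$ is the sum over $a=(a_0,\dots,a_n)\in\prod K_i$ of the vectors
\[
T(a)=\Tr(W_{a_0}\cdots W_{a_n})\,\xi_{0a_0}\ot\dots\ot\xi_{na_n}\in\IC[Z^{n+1}].
\]
These do not depend on the choice of the unitary representatives. Write the reversal as a product of adjacent transpositions and apply (\ref{standard}). This gives, in $V_n$,
\[
\Gamma\,T(a)=c(a)T(a),\qquad c(a)=\prod_{i<j}\beta(a_i,a_j).
\]
The first assertion follows, and $h(\Gamma)\tau(Q)$ is represented by
\[
z=\sum_ah(c(a))T(a)\in\IC[Z^{n+1}].
\]
The coefficients of $z$ lie in $\ZZ[1/d,\zeta]$, where $\zeta$ is a root of unity of order $2d^3$.

Let $k$ be a positive integer prime to $2d$. If $W^{d^3}=1$ then $\gamma_k(\Tr W)=\Tr W^k$. We apply this to $W_{a_0}\cdots W_{a_n}$, and to the restriction of $W_{a_i}^*$ to the range of $Q_{iy}$. Since
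\[
(W_{a_0}\cdots W_{a_n})^k=c(a)^{k(k-1)/2}\,W_{a_0}^k\cdots W_{a_n}^k ,
\]
we obtain $\gamma_k(T(a))=c(a)^{k(k-1)/2}T(ka)$. Also $c(ka)=c(a)^{k^2}$. By (\ref{h}), $\gamma_k$ takes the term of $z$ indexed by $a$ to the term indexed by $ka$. So $z$ is fixed by the Galois group, and its coefficients lie in $\ZZ[1/d]$.

Choose $r$ so that $d^{\,r}z$ is integral, and take $m$ as in Lemma \ref{divide}. Then
\[
h(\Gamma)\tau(Q)=\sum_\theta\mu_m(\theta)\,h(\Gamma)\tau(\theta Q),
\]
the sum being over the maps induced by paths. If $\theta$ is faithful then $\theta Q$ is standard, and its term is $\mu_m(\theta)\theta(z)$, which is integral. Otherwise $\theta Q$ is a balanced system of smaller size, and its term lies in $\Lambda_n$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\Lambda_n'$ is generated by the classes of the elements $e\delta'_{i_0}\cdots\delta'_{i_n}$, where $i_0,\dots,i_n$ lie in a component $Z'$ of some $Y'_k$ and $e$ is a minimal projection of $M_{Z'}$. Choose $l$ with $A_k'\subseteq A_l$. By (\ref{expand}),
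\[
\delta_i'=\sum_{y\in Y_l}Q_{iy}\delta_y,\qquad Q_{iy}=\sum_je'_{ji}p_ye'_{ij}.
\]
So the generator equals $\sum_Z\tau(Q^Z)$, where $Q^Z$ is the restriction of $(Q_{i_0},\dots,Q_{i_n})$ to the range of $e$ in the irreducible representation of $M_Z$. For $t\in\Omega_Z$ the system $tQ^Z$ is the restriction of the basic system of section 2 to the range of $eP_t$. Hence $Q^Z$ is balanced.

Fix an admissible $h$. By Proposition \ref{integral}, $V_n$ is spanned by eigenvectors of $\Gamma$, the operator $\Theta=h(\Gamma)$ is defined and invertible, and $\Theta\Lambda'_n\subseteq\Lambda_n$. Interchanging the chains replaces $\Gamma$ by $\Gamma^{-1}$. The same argument, with the admissible function $h(c^{-1})^{-1}$, then gives $\Theta^{-1}\Lambda_n\subseteq\Lambda_n'$.

On any finite set of vectors each of $\Theta$ and $\Theta^{-1}$ agrees with a polynomial in $\Gamma$. So both preserve $V^+$ and commute with $\partial$. Thus $\Theta$ is an isomorphism of chain complexes $\Lambda'\cap V^+\to\Lambda\cap V^+$, and the theorem follows from (\ref{lattices}).
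\end{proof}

\begin{remark}
If $n\le1$ then $c(a)=1$ whenever $T(a)\ne0$, so that $\Gamma=1$ and $\Lambda_n=\Lambda_n'$. The function $h$ matters only from degree 2 onwards. For instance, if $Q$ consists of the spectral resolutions of the three Pauli matrices, then the coefficients of $\tau(Q)$ are $(1\pm i)/4$.
\end{remark}

\section{Stationary Limit Algebras}

We now show that Theorem \ref{main} cannot be deduced from a uniqueness theorem for masas. Recall that an embedding $A(G)\ot M_p\to A(G)\ot M_q$ is {\em rigid} if it is a direct sum of multiplicity one embeddings induced by automorphisms of $G$.

Let $s_1,s_2,s_3$ be the Pauli matrices, and let $T_o$ be the entry in cell $o$ of the Mermin--Peres square
\[
\begin{array}{ccc}
s_1\ot1&1\ot s_1&s_1\ot s_1\\
1\ot s_3&s_3\ot1&s_3\ot s_3\\
s_1\ot s_3&s_3\ot s_1&s_2\ot s_2 .
\end{array}
\]
Any two entries commute or anticommute. The entries on each {\em line} (row or column) commute. Their product is $-1$ for the third column and $1$ for the other five lines.

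For $\varepsilon\in\ZZ/2$ define a connected partially ordered set $G_\varepsilon$ as follows. Its elements are the pairs $(I,v)$, where $I$ is a single cell or a line and $v:I\to\ZZ/2$. When $I$ is a line, the sum of the values of $v$ is required to be $\varepsilon$ for the third column and $0$ otherwise. The order is given by restriction. There are 18 minimal and 24 maximal elements.

\begin{theorem}\label{example}
There is an operator algebra $\ca$ which is a stationary rigid limit of matrix algebras over $A(G_0)$, and also of matrix algebras over $A(G_1)$, the two chains having the same union. No bounded automorphism of $\ca$ carries one of the associated regular canonical masas onto the other.
\end{theorem}

\begin{proof}
For $x=(I,v)\in G_\varepsilon$ and $y=(I,v')\in G_{\varepsilon+1}$ let $U_{xy}\in M_4$ be the projection onto the joint eigenspace
\[
T_o=(-1)^{v(o)+v'(o)},\qquad o\in I .
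\]
Put $U_{xy}=0$ when $x$ and $y$ have different domains. The projections in each row and in each column have sum 1, so $U=\sum e_{yx}\ot U_{xy}$ is unitary. The star homomorphism $\phi_\varepsilon(a)=U(a\ot1)U^*$ satisfies
\[
\phi_\varepsilon(e_{xx'})=\sum_{y,y'}e_{yy'}\ot U_{xy}U_{x'y'} .
\]
If $x\le x'$ and $U_{xy}U_{x'y'}\ne0$, then comparison of eigenvalues gives $y\le y'$. So $\phi_\varepsilon$ maps $A(G_\varepsilon)$ into $A(G_{\varepsilon+1})\ot M_4$. Let $\ca$ be the limit of the system
\[
A(G_0)\longrightarrow A(G_1)\ot M_4\longrightarrow A(G_0)\ot M_{16}\longrightarrow A(G_1)\ot M_{64}\longrightarrow\cdots
\]
with embeddings $\phi_\varepsilon\ot{\rm id}$.

The composite of two consecutive maps has the same form, with coefficients $\sum_yU_{yz}\ot U_{xy}$. These are the joint spectral projections of the operators $T_o\ot T_o$, and all nine of those operators commute. On a joint eigenvector they have eigenvalues $(-1)^{r(o)}$, where $r$ has sum zero on every line. In a joint eigenbasis the composite is therefore a direct sum of sixteen embeddings induced by automorphisms $(I,v)\mapsto(I,v+r|_I)$. Thus the even terms and the odd terms form stationary rigid chains for $\ca$. Let $\cc$ and $\cc'$ be their masas.

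Define a preorder on $M(\cc)$ by $x\preceq x'$ if some $a\in\ca$ has a nonzero $(x,x')$ entry. The modulus of that entry is the infimum of $\|pap'\|$ over the projections $p,p'\in\cc$ with $x(p)=x'(p')=1$. So a bounded automorphism carrying $\cc$ onto $\cc'$ would induce an isomorphism of the two preorders. In each chain every path acts as an order isomorphism. Hence, after identifying equivalent points, every component of $M(\cc)$ is a copy of $G_0$, and every component of $M(\cc')$ is a copy of $G_1$.

It remains to see that $G_0\not\cong G_1$. Call a set of minimal elements {\em good} if every maximal element dominates an odd number of its members. In $G_0$ the nine elements $(o,0)$ form a good set. Now take a good set in $G_1$, and write its indicator function, modulo 2, as $(o,v)\mapsto\alpha_o+\lambda_ov$. Then
\[
\sum_{o\in I}(\alpha_o+\lambda_ov(o))=1
\]
for every maximal element $(I,v)$. Changing two values of $v$ shows that $\lambda_o$ is constant on lines, and so equals a constant $\lambda$. Add one such equation for each of the six lines. Each $\alpha_o$ occurs twice, and we obtain $\lambda=0$. Every good set in $G_1$ therefore has even cardinality.
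\end{proof}

The proof shows that the spectrum of a regular limit algebra, that is, the preorder on $M(\cc)$, can depend on the masa even as an abstract binary relation. Since the two chains have the same union, it also settles the uniqueness problem for algebraic limits.

We end with the stationary 4-cycle algebras $\ca_X$ of \cite[section 5]{P2}. Here $X$ is a $2\times2$ matrix with entries in $\{\pm2,\pm6,\pm10\}$, and the first homology group for the diagonal masa is $\varinjlim(\ZZ^2,X)$. Theorem 5.2 of \cite{P2} states that two of these algebras are star-extendibly isomorphic if their groups are isomorphic, and that the matrices $\left[\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right]$ give at most five isomorphism classes. Theorem \ref{main} supplies the converse.

\begin{corollary}
The operator algebras $\ca_X$ and $\ca_Y$ are star-extendibly isomorphic if and only if $\varinjlim(\ZZ^2,X)\cong\varinjlim(\ZZ^2,Y)$. The matrices $\left[\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right]$ give exactly five isomorphism classes.
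\end{corollary}

\begin{proof}
Only the count remains. The pairs $(a,b)=(2,2)$, $(6,6)$, $(10,10)$, $(6,2)$, $(10,2)$ give the groups
\[
\ZZ[\tfrac12],\quad\ZZ[\tfrac16],\quad\ZZ[\tfrac1{10}],\quad\ZZ[\tfrac12]\oplus\ZZ[\tfrac12],\quad\ZZ[\tfrac16]\oplus\ZZ[\tfrac12],
\]
and no two of these are isomorphic.
\end{proof}

\end{document}
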